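\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Global Mild Solutions of the Navier-Stokes Equations for All Small Viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every ball of radius $16\mu_0$ in the critical space $\X^{-1}$ contains a single initial datum whose mild solutions follow an arbitrarily prescribed continuous family of Navier-Stokes flows, for all viscosities $0<\mu\le\mu_0$ at once. In particular, the data that are globally regular for \emph{every} sufficiently small viscosity are dense in $\X^{-1}$. Together with the known blow-up under a smooth force, the theorem also shows that the smallness condition of Lei and Lin, in its forced form, is sharp up to a factor of $16$.
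\end{abstract}

\section{The Result}

We study the Cauchy problem for an incompressible fluid in $\R^3$ with viscosity $\mu>0$:
\begin{equation}\label{NS}
\begin{cases}
\partial_tv+v\cdot\nabla v+\nabla p=\mu\Delta v+f,\qquad \nabla\cdot v=0,\\
v(0,x)=v_0(x).
\end{cases}
\end{equation}
The force $f$ is zero unless it is mentioned.

Fujita and Kato \cite{FK}, Kato \cite{Kato} and Koch and Tataru \cite{KT} obtained global regular solutions when $v_0/\mu$ is sufficiently small in $\dot H^{1/2}$, $L^3$ and $BMO^{-1}$ respectively. Lei and Lin \cite{LL} found a scale-invariant norm $\X^{-1}$ for which the explicit condition $\|v_0\|_{\X^{-1}}<\mu$ suffices; see \cite{ZL} for recent work on this constant. Their argument also covers the forced problem under the condition
\begin{equation}\label{small}
\|v_0\|_{\X^{-1}}+\|f\|_{L^1(\R_+;\X^{-1})}<\mu .
\end{equation}
Any fixed nonzero datum leaves the range of these theorems as $\mu\to0$. The known global results for large data rely on some special structure, such as symmetry or fast oscillation \cite{CG}. On the other hand, OpenAI \cite{OAI} has constructed solutions that blow up under a smooth force; a self-contained proof is given by Lei and Ren \cite{LR}.

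This note asks what the equations can do beyond \eqref{small}. The answer is that once the norm is allowed to reach sixteen times the viscosity, they can do anything, and they can do it at all smaller viscosities simultaneously.

We normalize the Fourier transform by $g(x)=\int\widehat g(\xi)e^{ix\cdot\xi}d\xi$, so that $\widehat{g_1g_2}=\widehat g_1*\widehat g_2$, and put
\[
\|g\|_s=\|g\|_{\X^s}=\int_{\R^3}|\xi|^s|\widehat g(\xi)|\,d\xi,\qquad s=-1,0,1 .
\]
Vectors and matrices carry the Euclidean norm. Let $\X$ be the Banach space of real divergence-free fields in $\X^{-1}$. A \emph{test field} is a divergence-free field in $C_c^\infty(\R^3;\R^3)$. Test fields are dense in $\X$. Every $v_0\in\X$ has a unique maximal mild solution
\[
v(t)=S^\mu_tv_0,\qquad v\in C([0,T];\X)\cap L^1(0,T;\X^1)\quad\text{for }T<T^*_\mu(v_0),
\]
and it is smooth for $t>0$.

\begin{thm}\label{main}
Let $\mu_0>0$ and $u_0\in\X$. Let $w:(0,\mu_0]\to\X$ and $\tau,\epsilon:(0,\mu_0]\to(0,\infty)$ be continuous, with $\tau(\mu)<T^*_\mu(w(\mu))$. Then there is $v_0\in\X$ with
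\[
\|v_0-u_0\|_{\X^{-1}}<16\mu_0
\]
such that, for every $\mu\in(0,\mu_0]$,
\begin{equation}\label{follow}
T^*_\mu(v_0)>\tau(\mu),\qquad
\big\|S^\mu_{\tau(\mu)}v_0-S^\mu_{\tau(\mu)}w(\mu)\big\|_{\X^{-1}}<\epsilon(\mu).
\end{equation}
If \eqref{follow} is required only for $\mu$ in a compact interval $[\mu_1,\mu_0]$, $\mu_1>0$, then $v_0-u_0$ can be taken to be a test field.
\end{thm}

No force is used here. The sizes of $u_0$ and $w$ are unrestricted, and $\tau$ and $\epsilon$ may tend to zero as fast as one likes when $\mu\to0$.

Take $w=0$, $\tau=1$ and $\epsilon(\mu)=\mu$, and apply the theorem of \cite{LL} from time $1$ on. This gives a global regularity result at arbitrarily high Reynolds numbers.

\begin{cor}\label{global}
Every ball of radius $16\mu_0$ in $\X$ contains a datum whose mild solution is global, and smooth for $t>0$, for every viscosity $\mu\in(0,\mu_0]$. Hence the data that are globally regular for all sufficiently small viscosities are dense in $\X$.
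\end{cor}

Equivalently, at a fixed viscosity there is a dense set of $v_0$ such that $\lambda v_0$ is globally regular for all sufficiently large $\lambda$. The density passes to the closure of the test fields in $BMO^{-1}$, in which $\X$ embeds densely. A different choice of $w$ gives the opposite behavior.

\begin{cor}\label{blow}
Let $0<\mu_1\le\mu_2<\mu_0$ and $\epsilon>0$. There are a test field $v_0$ and a force $f\in C_c^\infty([0,\infty)\times\R^3)$ with
\[
\|v_0\|_{\X^{-1}}<16\mu_0,\qquad \|f\|_{L^1(\R_+;\X^{-1})}<\epsilon,
\]
such that the solution of \eqref{NS} blows up in finite time for $\mu=\mu_0$, and is global and smooth for every $\mu\in[\mu_1,\mu_2]$.
\end{cor}

So the best constant that can replace $\mu$ in \eqref{small} lies between $\mu$ and $16\mu$. Moreover, with the datum and the force fixed, lowering the viscosity can remove a singularity. By rescaling, $f$ can also be made small in any given $C^k$ norm.

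The closest earlier work is that of Palasek \cite{Pal}, and the iterated inverse cascade that we use is his. For one fixed viscosity, normalized to $1$, he showed that smooth data on the torus with $B^{-1}_{\infty,1}$ norm at most $10^5$ can produce a shear wave of any amplitude. He suggested that other solutions could be prescribed as well. Related constructions appear in \cite{CP,CDP,CH}, and a single step of the cascade is already present in \cite{BP,CG}. Theorem \ref{main} treats arbitrary targets, in the smaller space $\X^{-1}\subset\dot B^{-1}_{\infty,1}$, with the constant $16$. Its main new feature is that one datum serves a continuum of viscosities reaching down to zero. Nothing of this kind can hold in $\dot H^{1/2}$ or $L^3$, where bounded sets of data obey uniform local energy bounds \cite{RS,JS}.

The proof has three parts. A modulated wave of high frequency dies quickly and leaves behind its Reynolds stress, which is quadratic in the amplitude. A recursion in the Wiener algebra iterates this step and amplifies any amplitude above $15.9\mu$ without bound. Further steps generate polynomials in the amplified amplitude, and on the range where that amplitude is large, polynomials with \emph{bounded} coefficients approximate every continuous function. We borrow the language of saturation from control theory \cite{AS}, polynomial approximation in a parameter from ensemble control \cite{LK}, and the rank-one decomposition of a stress from convex integration \cite{DS}.

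Three limitations should be kept in mind. We do not determine the best constant in \eqref{small}. The datum in Corollary \ref{global} is not claimed to be smooth or to have finite energy. Finally, Corollary \ref{blow} relies on \cite{OAI,LR} and needs a nonzero force.

\section{Proof of Theorem}

Until the proof of Corollary \ref{blow} the viscosity is $1$, and we write $S_t$ and $T^*$. Other viscosities are recovered from
\begin{equation}\label{scale}
S^\mu_tv_0=\mu\,S_{\mu t}(\lambda v_0),\qquad \lambda=1/\mu .
\end{equation}
Let $\mathbb P$ be the Leray projection. For a matrix field $R$ put $\D R=-\mathbb P\,\nabla\cdot R$, so that \eqref{NS} reads $\partial_tv-\Delta v=\D(v\otimes v)+\mathbb Pf$. We shall use
\[
\|\D R\|_{-1}\le\|R\|_0,\qquad \|g_1g_2\|_0\le\|g_1\|_0\|g_2\|_0,\qquad \|g\|_0^2\le\|g\|_{-1}\|g\|_1,
\]
and the fact that $\D(g\,\mathrm{Id})=0$ for scalar $g$.

We recall the local theory (see \cite{ZY}). The heat equation with datum in $\X^{-1}$ and source in $L^1\X^{-1}$ has its solution in $C\X^{-1}\cap L^1\X^1\subset L^2\X^0$. Local existence and uniqueness therefore follow by contraction in $L^2(0,T;\X^0)$, also with a force in $L^1\X^{-1}$. If $T^*<\infty$, then $\int_0^{T^*}\|v\|_0^2\,dt=\infty$, since otherwise $v(t)$ would converge in $\X$ as $t\to T^*$.

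\begin{lem}\label{stab}
Let $\bar v$ be a mild solution on $[0,T]$ with force $\bar f$, and let $K=\int_0^T\|\bar v\|_0^2\,dt$. Suppose that
\[
\delta:=\|v_0-\bar v(0)\|_{-1}+\|f-\bar f\|_{L^1(0,T;\X^{-1})}<\tfrac14e^{-2K}.
\]
Then the solution $v$ with datum $v_0$ and force $f$ exists beyond $T$, and $r=v-\bar v$ satisfies
\[
\|r(t)\|_{-1}+\frac14\int_0^t\|r\|_1\,ds\le e^{2K}\delta,\qquad 0\le t\le T.
\]
\end{lem}

\begin{proof}
On the Fourier side, as in \cite{LL}, we find
\begin{align*}
\frac d{dt}\|r\|_{-1}+\|r\|_1&\le2\|\bar v\|_0\|r\|_0+\|r\|_0^2+\|f-\bar f\|_{-1}\\
&\le\big(\tfrac12+\|r\|_{-1}\big)\|r\|_1+2\|\bar v\|_0^2\|r\|_{-1}+\|f-\bar f\|_{-1}.
\end{align*}
Gronwall's inequality gives the estimate as long as $\|r\|_{-1}\le\frac14$. Since $e^{2K}\delta<\frac14$, this persists, and $\int\|v\|_0^2\,dt$ stays finite.
\end{proof}

In particular, $\{(t,u):0\le t<T^*(u)\}$ is open in $[0,\infty)\times\X$, and $(t,u)\mapsto S_tu$ is continuous on it.

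\medskip\noindent\textbf{One step of the cascade.}
Let $b$ be a complex Schwartz function, $\Sigma$ a constant real symmetric matrix and $\omega$ a unit vector. Define
\begin{gather}
q=q(\Sigma,\omega)=\Sigma\omega-(\omega\cdot\Sigma\omega)\,\omega,\notag\\
h_N=\D\big(\re(be^{iN\omega\cdot x})\,\Sigma\big),\qquad Z=\tfrac14\D\big(|b|^2q\otimes q\big).\label{wave}
\end{gather}

\begin{lem}\label{step}
Let $U\in\X$ and $0<\sigma<T^*(U+Z)$. Suppose that $u_N\in\X$ and $\|u_N-U-h_N\|_{-1}\to0$ along a sequence $N\to\infty$. Then $T^*(u_N)>\sigma$ for large $N$, and $S_\sigma u_N\to S_\sigma(U+Z)$ in $\X$.
\end{lem}

\begin{proof}
Constants may depend on $b$ and $\Sigma$, but not on $N\ge1$. The operator $g\mapsto\D(g\Sigma)$ has the symbol
\[
m(\xi)=-i\big(\mathrm{Id}-|\xi|^{-2}\xi\otimes\xi\big)\Sigma\xi .
\]
It is Lipschitz on $\R^3$, and $m(N\omega)=-iNq$. Hence
\[
\|h_N-h_N^0\|_0\le C,\qquad\text{where } h_N^0=N\im(be^{iN\omega\cdot x})\,q .
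\]
In particular $\|h_N\|_0\le CN$. Also $\|h_N\|_{-1}\le C$. Next,
\[
h_N^0\otimes h_N^0=\tfrac12N^2\big(|b|^2-\re(b^2e^{2iN\omega\cdot x})\big)\,q\otimes q .
\]
Because $q\cdot\omega=0$, the divergence of $b^2e^{2iN\omega\cdot x}q\otimes q$ equals $(q\cdot\nabla b^2)e^{2iN\omega\cdot x}q$, whose $\X^{-1}$ norm is $O(1/N)$. It follows that
\begin{equation}\label{err1}
\|\D(h_N\otimes h_N)-2N^2Z\|_{-1}\le CN .
\end{equation}
Since $(N^2+\Delta)(be^{iN\omega\cdot x})=(2iN\omega\cdot\nabla b+\Delta b)e^{iN\omega\cdot x}$, we also have
\begin{equation}\label{err2}
\|(N^2+\Delta)h_N\|_{-1}\le CN .
\end{equation}

On $[0,\sigma]$ put $\bar v=V+H+Y$, where
\[
V=S_t(U+Z),\qquad H=e^{-N^2t}h_N,\qquad Y=-e^{-2N^2t}Z .
\]
Then $\bar v(0)=U+h_N$, the norm of $\bar v$ in $L^2(0,\sigma;\X^0)$ is bounded uniformly in $N$, and $\bar v$ solves \eqref{NS} with the force
\[
\bar f=(\partial_t-\Delta)H+\big[\partial_tY-\D(H\otimes H)\big]-\Delta Y-\D\big(\bar v\otimes\bar v-V\otimes V-H\otimes H\big).
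\]
By \eqref{err1} and \eqref{err2}, the first three terms are $O(1/N)$ in $L^1(0,\sigma;\X^{-1})$. The $\X^{-1}$ norm of the last term is at most
\[
CNe^{-N^2t}\|V\|_0+\|Y\|_0\big(2\|V\|_0+2\|H\|_0+\|Y\|_0\big).
\]
The time integral of this expression tends to zero, because $Ne^{-N^2t}\to0$ weakly in $L^2(0,\sigma)$ and $Y\to0$ in $L^2(0,\sigma;\X^0)$. Lemma \ref{stab} now applies with $\delta\to0$. Finally, $\bar v(\sigma)\to V(\sigma)$ in $\X$.
\end{proof}

\medskip\noindent\textbf{Families of data.}
Fix a compact interval $I\subset(0,\infty)$ and let $\F=C(I;\X)$, with variable $\lambda$. From now on we allow $\Sigma$ in \eqref{wave} to be a continuous function of $\lambda$. We also allow $b=\sum_i\phi_i(\lambda)b_i(x)$, a finite sum with $\phi_i$ continuous and $b_i$ Schwartz. The vector $\omega$ stays constant. Then $h_N,Z\in\F$.

Call a closed set $\K\subset\F$ \emph{saturated} if, for all such $b,\Sigma,\omega$ and all $U\in\F$,
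\begin{equation}\label{sat}
U+h_N\in\K\ \text{ for all }N\ge1\quad\Longrightarrow\quad U+Z\in\K .
\end{equation}
Translates of saturated sets are saturated. By repeated use, \eqref{sat} extends to a finite sum of waves whose frequencies $N_1,N_2,\dots$ vary independently.

\begin{lem}\label{open}
Let $W\in\F$ and $\sigma,\delta>0$. Let $\G$ be the set of $U\in\F$ such that
\[
T^*(U(\lambda))>\sigma,\qquad\|S_\sigma U(\lambda)-W(\lambda)\|_{-1}<\delta\qquad\text{for all }\lambda\in I .
\]
Then $\G$ is open and $\F\setminus\G$ is saturated.
\end{lem}

\begin{proof}
Openness follows from the continuity of $S$ and the compactness of $I$. Suppose that $U+Z\in\G$, while for each integer $N\ge1$ the family $U+h_N$ violates the condition at some $\lambda_N$. Along a subsequence, $\lambda_N\to\lambda$. We have
\[
\|h_N(\lambda_N)-h_N(\lambda)\|_{-1}\le\|(b\Sigma)(\lambda_N)-(b\Sigma)(\lambda)\|_0\to0 .
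\]
So Lemma \ref{step} applies to $u_N=(U+h_N)(\lambda_N)$, and shows that $S_\sigma u_N$ is defined for large $N$ and tends to $S_\sigma(U+Z)(\lambda)$. Since $W(\lambda_N)\to W(\lambda)$, this contradicts the choice of $\lambda_N$.
\end{proof}

The next proposition is the heart of the proof. It no longer involves the evolution equation. Put $\gamma=15.9$.

\begin{prop}\label{alg}
Let $r>0$, and let $\K$ be a saturated set containing the family $\lambda\mapsto\lambda h$ for every $h\in\X$ with $\|h\|_{-1}\le r$. Then $\K$ contains every $F\in\F$ that vanishes on $I\cap(0,\gamma/r]$.
\end{prop}

\begin{proof}
Renaming $r\lambda$ as $\lambda$, we may assume $r=1$. Call a symmetric matrix \emph{horizontal} if it annihilates $e_3=(0,0,1)$. Let
\[
\chi_\ell(x)=\exp\big(-\ell^{-4}(x_1^2+x_2^2)-\ell^{-2}x_3^2\big).
\]
The functions $\widehat{\chi_\ell}$ are probability densities concentrating at the origin. So $\|\chi_\ell\|_0=1$, and $\chi_\ell g\to g$ in $\X^0$ as $\ell\to\infty$ for every $g\in\X^0$. For horizontal $\Sigma$, with $\xi'=(\xi_1,\xi_2)$, a change of variables and dominated convergence give
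\begin{equation}\label{cut}
\|\D(\chi_\ell^2\Sigma)\|_{-1}\le|\Sigma|\int\frac{|\xi'|}{(|\xi'|^2+\ell^2\xi_3^2)^{1/2}}\,\widehat{\chi_1^2}(\xi)\,d\xi\longrightarrow0 .
\end{equation}

\smallskip\noindent\emph{Step 1: amplification.}
Say that a continuous horizontal matrix $\Sigma(\lambda)$ is \emph{available} if $\D(|\beta|^2\Sigma)\in\K$ for every complex Schwartz function $\beta$ with $\|\beta\|_0\le1$. Let
\[
d_n=(1,0,0)\ \text{ for even }n,\qquad d_n=2^{-1/2}(1,1,0)\ \text{ for odd }n .
\]
We make three observations.

(a) \emph{The matrix $\frac14\lambda^2d_0\otimes d_0$ is available.} In \eqref{wave} take $b=\beta$, $\omega=e_3$ and $\Sigma=\lambda(e_3\otimes d_0+d_0\otimes e_3)$. Since $|\Sigma\xi|\le\lambda|\xi|$, we have $h_N=\lambda h$ with $\|h\|_{-1}\le1$, and so $h_N\in\K$. Here $q=\lambda d_0$, and \eqref{sat} gives the claim.

(b) \emph{If $\Sigma$ is available, $\omega\perp e_3$ and $q=q(\Sigma,\omega)$, then $\frac14\Sigma+\frac1{16}q\otimes q$ is available.} Given $\beta$, the function $\tilde\beta=\frac12(\beta e^{iN\omega\cdot x}+\chi_\ell)$ has $\|\tilde\beta\|_0\le1$, and
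\[
|\tilde\beta|^2=\tfrac14\big(|\beta|^2+\chi_\ell^2\big)+\re\big(\tfrac12\chi_\ell\beta\,e^{iN\omega\cdot x}\big).
\]
Since $\D(|\tilde\beta|^2\Sigma)\in\K$ for all $N$, \eqref{sat} gives
\[
\tfrac14\D\big((|\beta|^2+\chi_\ell^2)\Sigma\big)+\tfrac1{16}\D\big(|\chi_\ell\beta|^2q\otimes q\big)\in\K .
\]
Let $\ell\to\infty$, and use \eqref{cut} and the fact that $\K$ is closed.

(c) \emph{If $\Sigma$ is available, then $\frac14\D(\rho\Sigma)\in\K$ for every real $\rho$ with $\|\rho\|_0\le1$.} By density we may assume that $\rho$ is Schwartz and $\|\rho\|_0<1$. Then $\beta=\frac12\chi_\ell\sqrt{1+\rho}$ is Schwartz, and $\|\beta\|_0\le\frac12\sum_{k\ge0}|\binom{1/2}{k}|=1$. Let $\ell\to\infty$ again.

Define functions of $\lambda>0$ by
\begin{equation}\label{rec}
a_{-1}=0,\qquad a_0=(\lambda/16)^2,\qquad a_{n+1}=a_n^2+\tfrac1{16}a_{n-1},
\end{equation}
and put
\[
\Sigma_n=64a_n\,d_n\otimes d_n+16a_{n-1}\,d_{n+1}\otimes d_{n+1}.
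\]
By (a), $\Sigma_0$ is available. Let $\omega_n$ be a unit vector orthogonal to $e_3$ and $d_{n+1}$. Then $q=q(\Sigma_n,\omega_n)=\pm32a_nd_{n+1}$, and $\frac14\Sigma_n+\frac1{16}q\otimes q=\Sigma_{n+1}$. By (b), every $\Sigma_n$ is available.

Each $a_n$ with $n\ge0$ is continuous and strictly increasing in $\lambda$. At $\lambda=\gamma$ we have $a_0=(1-\frac1{160})^2>0.98$, and
\[
a_2=a_0^4+\frac{a_0}{16}>1-\frac8{160}+\frac{0.98}{16}>1 .
\]
Since $a_{n+1}\ge a_n^2$, it follows that $a_n(\gamma)\to\infty$.

Now let $n$ be odd, so that $d_{n+1}=d_0$. Apply (c) to $\Sigma_n$ with $\rho=\re(\beta e^{iN\omega_n\cdot x})$, and then apply \eqref{sat}. As $q(\frac14\Sigma_n,\omega_n)=\pm8a_nd_0$, the matrix $16a_n^2\,d_0\otimes d_0$ is available. Using (c) once more, we obtain
\begin{equation}\label{amp}
4a_n^2\,\D(\rho\,d_0\otimes d_0)\in\K\qquad\text{for all real $\rho$ with }\|\rho\|_0\le1 .
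\end{equation}

\smallskip\noindent\emph{Step 2: products.}
For a set $\E$ of real continuous functions on $I$, consider the following sets of finite sums, with $\phi_i\in\E$, $h_i\in\X$ and $\rho_i$ real:
\begin{align*}
B(\E)&=\Big\{\sum\phi_ih_i:\ \sum\|h_i\|_{-1}\le1\Big\},\\
B'(\E)&=\Big\{\sum\phi_i\,\D(\rho_i\,d_0\otimes d_0):\ \sum\|\rho_i\|_0\le1\Big\}\subset B(\E).
\end{align*}
We claim that there is an absolute constant $c>0$ such that, for $U\in\F$, $M>0$ and $\phi\in\E$,
\begin{equation}\label{prod}
U+MB'(\E)\subset\K\quad\Longrightarrow\quad U+cM^2\phi\,B(\E)\subset\K .
\end{equation}

Choose unit vectors $p_1,\dots,p_6$ such that the matrices $p_k\otimes p_k$ form a basis of the symmetric matrices. Complete each $p_k$ to an orthonormal basis $p_k,p_{k+6},p_{k+12}$ of $\R^3$. After a rotation, none of these $18$ vectors is parallel or orthogonal to $d_0$. For each $j\le18$, let $\omega_j'$ be a unit vector orthogonal to $p_j$ in the plane spanned by $p_j$ and $d_0$. Then
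\[
q(d_0\otimes d_0,\omega_j')=\kappa_jp_j,\qquad\kappa_j=(d_0\cdot\omega_j')(d_0\cdot p_j)\ne0 .
\]

Let $F=\sum\phi_ih_i\in B(\E)$. As $\K$ is closed, we may assume $\widehat h_i\in C_c^\infty(\R^3\setminus\{0\})$. We have $h_i=\D R_i$, where
\[
R_i=(-\Delta)^{-1}\big(\nabla h_i+\nabla h_i^T\big),\qquad\|R_i\|_0\le2\|h_i\|_{-1}.
\]
Expanding $R_i$ in our basis gives
\[
F=\sum_{k=1}^6\D(\rho_k\,p_k\otimes p_k),\qquad\rho_k=\sum_i\phi_i\rho_{ik},
\]
where the $\rho_{ik}$ are real Schwartz functions and $\sum_i\|\rho_{ik}\|_0\le C$ with $C$ absolute. For $k\le6$ put
\[
b_k=\tfrac12(\phi\chi_\ell+\rho_k),\qquad b_{k+6}=b_{k+12}=\tfrac12(\phi\chi_\ell-\rho_k).
\]
Then $b_k^2-b_{k+6}^2=\phi\chi_\ell\rho_k$. Also $p_{k+6}\otimes p_{k+6}+p_{k+12}\otimes p_{k+12}=\mathrm{Id}-p_k\otimes p_k$, and $\D$ annihilates scalar multiples of $\mathrm{Id}$. Therefore
\begin{equation}\label{polar}
\sum_{j=1}^{18}\D(b_j^2\,p_j\otimes p_j)=\phi\sum_{k=1}^6\D(\chi_\ell\rho_k\,p_k\otimes p_k)\longrightarrow\phi F\quad\text{in }\F\text{ as }\ell\to\infty .
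\end{equation}
If $\theta>0$ is a small absolute constant, then for all $N_1,\dots,N_{18}$,
\[
\sum_{j=1}^{18}\D\big(\theta M\kappa_j^{-1}b_j\cos(N_j\omega_j'\cdot x)\,d_0\otimes d_0\big)\in MB'(\E).
\]
By \eqref{sat}, $U+\frac14\theta^2M^2\sum_j\D(b_j^2\,p_j\otimes p_j)\in\K$. Together with \eqref{polar}, this proves \eqref{prod} with $c=\theta^2/4$.

\smallskip\noindent\emph{Step 3: polynomials.}
Let $B$ be the closed unit ball of $\X$, and let $L=9/c$. By \eqref{amp} and \eqref{prod} with $\E=\{4a_n^2\}$, we have $16ca_n^4B\subset\K$. Put $z=8ca_n^4/L$, and fix an odd $n$ so large that $z(\gamma)\ge1$. Thus $z$ is a positive, strictly increasing, continuous function of $\lambda$, and
\begin{equation}\label{start}
LzB+LzB\subset\K .
\end{equation}
Let $B_m=B(\{z^k:2^m\le k\le2^{m+1}\})$. Applying \eqref{prod} to the second summand in \eqref{start} gives $LzB+9Lz^2B\subset\K$. Hence $LB_0\subset\K$.

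Suppose that $U+LB_m\subset\K$. By convexity, $LB_m$ is the sum of three copies of $\frac L3B_m$. Keep the first copy. Apply \eqref{prod} to the second with $\phi=z^{2^m}$, and then to the third with $\phi=z^{2^{m+1}}$. Since $c(L/3)^2=L$, we get
\[
U+\tfrac L3B_m+Lz^{2^m}B_m+Lz^{2^{m+1}}B_m\subset\K .
\]
The sum of the last two sets contains $LB_{m+1}$. By induction, $\frac L3(B_0+\dots+B_m)\subset\K$ for every $m$. In particular, for finite sums,
\begin{equation}\label{poly}
\sum_{k\ge1}z^kh_k\in\K\qquad\text{whenever }\sum_k\|h_k\|_{-1}\le L/3 .
\end{equation}

\smallskip\noindent\emph{Step 4: approximation.}
Let $J=z(I)$, let $\eta>0$, and let $g\in C(J;\R)$ vanish on $J\cap(0,1]$. We claim that $g$ is a uniform limit on $J$ of polynomials $\sum_{k\ge1}c_kz^k$ with $\sum|c_k|\le\eta$.

If not, the Hahn--Banach theorem provides a real measure $\nu$ on $J$ with
\[
\int g\,d\nu>1,\qquad\Big|\int z^k\,d\nu\Big|\le\eta^{-1}\quad(k\ge1).
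\]
For large $|\zeta|$,
\[
\int\frac{d\nu(z)}{\zeta-z}=\sum_{k\ge0}\zeta^{-k-1}\int z^k\,d\nu .
\]
The series is holomorphic in $|\zeta|>1$ and is real for real $\zeta$. The identity extends to the connected set $\{|\zeta|>1,\ \im\zeta>0\}$. The Stieltjes inversion formula then shows that $\nu$ vanishes on $(1,\infty)$. So $\int g\,d\nu=0$, a contradiction.

Finally, let $F\in\F$ vanish for $\lambda\le\gamma$. By piecewise linear interpolation, $F$ is a limit of finite sums $\sum_jg_j(\lambda)h_j$ in which every $g_j$ vanishes for $\lambda\le\gamma$. Regarded as a function of $z$, each $g_j$ vanishes for $z\le1$. The claim, with $\eta\sum_j\|h_j\|_{-1}\le L/3$, shows that each such sum is a limit of families of the form \eqref{poly}. Hence $F\in\K$.
\end{proof}

Returning to the equation, we obtain the result on compact parameter intervals. The flexibility in the choice of $r$ will be used in the iteration below.

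\begin{prop}\label{compact}
Let $u\in\X$ and $r,\delta>0$. Let $W\in C(I;\X)$ satisfy $W(\lambda)=\lambda u$ on $I\cap(0,\gamma/r]$. For every sufficiently small $\sigma>0$ there is a test field $h$ with $\|h\|_{-1}\le r$ such that
\[
T^*(\lambda(u+h))>\sigma,\qquad\|S_\sigma(\lambda(u+h))-W(\lambda)\|_{-1}<\delta\qquad\text{for all }\lambda\in I .
\]
\end{prop}

\begin{proof}
For small $\sigma$, the family $W$ belongs to the set $\G$ of Lemma \ref{open}. The saturated set $\K=(\F\setminus\G)-\lambda u$ then omits $W-\lambda u$. By Proposition \ref{alg}, it also omits some family $\lambda h$ with $\|h\|_{-1}\le r$. Since $\G$ is open, $h$ may be replaced by a nearby test field in the same ball.
\end{proof}

\medskip\noindent\textbf{All small viscosities.}
We now prove Theorem \ref{main}. For $\lambda=1/\mu\ge\lambda_0:=1/\mu_0$, put
\[
W_0(\lambda)=\lambda w(\mu),\qquad\tilde\tau(\lambda)=\mu\tau(\mu),\qquad\tilde\epsilon(\lambda)=\lambda\epsilon(\mu).
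\]
Call $y\in\X$ \emph{good at $\lambda$} if
\[
T^*(y)>\tilde\tau(\lambda),\qquad\|S_{\tilde\tau(\lambda)}y-S_{\tilde\tau(\lambda)}W_0(\lambda)\|_{-1}<\tilde\epsilon(\lambda).
\]
By \eqref{scale}, we need $\lambda v_0$ to be good at $\lambda$ for every $\lambda\ge\lambda_0$.

Call a closed ball of radius $\delta$ in $\X$ \emph{safe at $\lambda$} if every datum whose solution lies in this ball at some time $s\in[0,\delta]$ is good at $\lambda$. Suppose that $W$ is continuous and that $W(\lambda)$ is good at $\lambda$ for all $\lambda$ in a compact interval. Then, for small $\delta$, the balls of radius $\delta$ around $W(\lambda)$ are safe at $\lambda$ on the whole interval. Indeed, the conditions
\[
s<\tilde\tau(\lambda)<s+T^*(y),\qquad\|S_{\tilde\tau(\lambda)-s}\,y-S_{\tilde\tau(\lambda)}W_0(\lambda)\|_{-1}<\tilde\epsilon(\lambda)
\]
are open in $(\lambda,s,y)$, and they hold on the compact set of points $(\lambda,0,W(\lambda))$.

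Set
\[
r_0=15.95\,\mu_0,\qquad\Lambda_j=1000\cdot2^j\lambda_0,\qquad r_j=\gamma/\Lambda_j\quad(j\ge1).
\]
Then $\sum_{j\ge0}r_j<16\mu_0$. We construct $u_j\in\X$ and continuous maps $W_j:[\lambda_0,\infty)\to\X$ such that
\begin{equation}\label{ind}
W_j(\lambda)\text{ is good at every }\lambda,\qquad W_j(\lambda)=\lambda u_j\ \text{ for }\lambda_0\le\lambda\le\gamma/r_j .
\end{equation}
For $j=0$ this holds with the given $u_0$ and $W_0$, because $\gamma/r_0<\lambda_0$.

Suppose that $u_j$ and $W_j$ have been constructed, and let $I_j=[\lambda_0,\Lambda_{j+1}+2]$. Choose $\delta_j>0$ so small that the closed ball $A_j(\lambda)$ of radius $\delta_j$ around $W_j(\lambda)$ is safe at every $\lambda\in I_j$. If $j\ge1$, require in addition that $\delta_j\le\delta_{j-1}/2$, that $S_{\sigma_{j-1}}$ be defined on $A_j(\lambda)$ for $\lambda_0\le\lambda\le\Lambda_j$, and that
\begin{equation}\label{nest}
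S_{\sigma_{j-1}}A_j(\lambda)\subset A_{j-1}(\lambda)\qquad\text{for }\lambda_0\le\lambda\le\Lambda_j .
\end{equation}
This is possible by compactness and by the strict inequality \eqref{hit} below, taken at the previous stage. Proposition \ref{compact} gives a time $\sigma_j\in(0,\delta_j/2]$ and a test field $h_j$ with $\|h_j\|_{-1}\le r_j$ such that $u_{j+1}=u_j+h_j$ satisfies
\begin{equation}\label{hit}
\|S_{\sigma_j}(\lambda u_{j+1})-W_j(\lambda)\|_{-1}<\delta_j\qquad\text{for }\lambda\in I_j .
\end{equation}
With $\theta$ ranging over $[0,1]$, define
\[
W_{j+1}(\lambda)=
\begin{cases}
\lambda u_{j+1},&\lambda\le\Lambda_{j+1},\\
S_{\theta\sigma_j}(\lambda u_{j+1}),&\lambda=\Lambda_{j+1}+\theta,\\
(1-\theta)S_{\sigma_j}(\lambda u_{j+1})+\theta W_j(\lambda),&\lambda=\Lambda_{j+1}+1+\theta,\\
W_j(\lambda),&\lambda\ge\Lambda_{j+1}+2 .
\end{cases}
\]
This map is continuous. In the first three cases, the solution starting from $W_{j+1}(\lambda)$ lies in the safe ball $A_j(\lambda)$ at some time in $[0,\sigma_j]$. Thus \eqref{ind} holds for $j+1$.

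For a compact range of viscosities, $v_0=u_j$ with $j$ large already has the required properties, and $u_j-u_0$ is a test field.

For the full range let $v_0=\lim u_j$, so that $\|v_0-u_0\|_{-1}<16\mu_0$. Fix $\lambda\ge\lambda_0$ and put $t_j=\sum_{i\ge j}\sigma_i$. Then $t_j\le\delta_j\to0$. Choose $j\ge1$ with $\Lambda_j\ge\lambda$ and $t_j<T^*(\lambda v_0)$. For $i>j$ we have $\lambda u_i\in A_i(\lambda)$, so \eqref{nest} gives
\[
S_{\sigma_j+\dots+\sigma_{i-1}}(\lambda u_i)\in A_j(\lambda).
\]
Letting $i\to\infty$, we get $S_{t_j}(\lambda v_0)\in A_j(\lambda)$ by the continuity of $S$. This ball is safe, so $\lambda v_0$ is good at $\lambda$. This proves Theorem \ref{main}.\qed

\medskip\noindent\textbf{Proof of Corollary \ref{blow}.}
We use the following theorem of OpenAI \cite{OAI}, in the form given in \cite[Corollary 1.3]{LR} and rescaled to viscosity $\mu_0$. There are $T>0$, a force $g\in C_c^\infty((0,\infty)\times\R^3)$, and a smooth solution $(u,P)$ of \eqref{NS} on $[0,T)\times\R^3$ with force $g$, such that $u$ and $P$ are supported in a fixed compact subset of $\R^3$ and $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$.

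Fix $\eta>0$ with $5\eta<\epsilon$ and $6\eta<\mu_1/4$. Take $t_1<T$ close to $T$, and cut $g$ off shortly after time $T$, so that $\int_{t_1}^\infty\|g\|_{-1}\,dt<\eta$. Put $w_*=u(t_1)$. Let $w(\mu)=0$ for $\mu\le\mu_2$, let $w(\mu_0)=w_*$, and interpolate linearly in between. Apply Theorem \ref{main} on $[\mu_1,\mu_0]$, with $u_0=0$, tolerance $\eta$ and a small constant $\tau$. We obtain a test field $v_0$ with $\|v_0\|_{-1}<16\mu_0$ and
\begin{equation}\label{two}
\|S^{\mu_0}_\tau v_0-w_*\|_{-1}<2\eta,\qquad\|S^\mu_\tau v_0\|_{-1}<\eta\quad(\mu_1\le\mu\le\mu_2).
\end{equation}

The solution $v=S_t^{\mu_0}v_0$ belongs to $L^2(0,\tau;L^\infty)$ and has a smooth datum. So $v$ and its pressure $p$ are smooth on $[0,\tau]$ with values in every $H^s$. Approximate $\partial_tv$ in $C([0,\tau];H^3)$ by a polynomial in $t$ whose coefficients are test fields, and integrate from $v_0$ to obtain $\tilde v$. Approximate $p$ in $C([0,\tau];H^2)$ by a polynomial $\tilde p$ in $t$ with coefficients in $C_c^\infty$. Since $H^1\subset\X^{-1}$, the pair $(\tilde v,\tilde p)$ solves \eqref{NS} with a force whose $L^1(0,\tau;\X^{-1})$ norm is below any prescribed $\eta'\in(0,\eta)$. We can also keep $\|\tilde v(\tau)-w_*\|_{-1}<2\eta$.

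Let $\psi(t)$ be smooth and nonincreasing, equal to $1$ for $t\le\tau$ and to $0$ for $t\ge\tau+s$. Consider the velocity
\[
\psi(t)\,\tilde v(t)+(1-\psi(t))\,u(t-\tau+t_1),
\]
with the corresponding combination of pressures, and let $f$ be the force with which this pair solves \eqref{NS} at viscosity $\mu_0$. After time $\tau+s$ we take $f$ to be the shifted force $g$, so $f\in C_c^\infty([0,\infty)\times\R^3)$. On $[\tau,\tau+s]$, the force is $\psi'(t)\big(\tilde v(t)-u(t-\tau+t_1)\big)$ plus terms that are bounded in $\X^{-1}$ uniformly in $s$. For small $s$ we therefore have
\[
\|f\|_{L^1(0,\tau;\X^{-1})}<\eta',\qquad\|f\|_{L^1(\tau,\infty;\X^{-1})}<4\eta .
\]
By uniqueness, the solution with datum $v_0$, force $f$ and viscosity $\mu_0$ is the field just constructed. It blows up at time $\tau+T-t_1$.

Now let $\mu\in[\mu_1,\mu_2]$. By Lemma \ref{stab} and compactness, the integrals $\int_0^\tau\|S_t^\mu v_0\|_0^2\,dt$ are bounded uniformly in $\mu$. Choose $\eta'$ small in terms of this bound. By \eqref{two} and Lemma \ref{stab}, the forced solution then exists up to time $\tau$, and its $\X^{-1}$ norm at that time is less than $2\eta$. Since $2\eta+4\eta<\mu/4$, Lemma \ref{stab} with $\bar v=0$, rescaled to viscosity $\mu$, continues it for all time. It is smooth because the datum and the force are smooth.\qed

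\begin{rem}
Theorem \ref{main} also limits the a priori estimate of \cite{LL}, with no force involved. Take $u_0=0$, a target $w$ of large norm and a small $\tau$. Then the solutions issuing from test fields with $\|v_0\|_{\X^{-1}}<16\mu$ are not uniformly bounded in $\X^{-1}$, on any time interval. On the other hand, by \cite{LL} the radius $16\mu_0$ in the theorem cannot be replaced by $\mu_0$. The number $16$ enters only through the recursion \eqref{rec}, and we do not expect it to be optimal.
\end{rem}

\end{document}
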